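# A direct proof that cscK manifolds are geodesically K-polystable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sjöström Dyrefelt proved that a Kähler class containing a constant scalar curvature Kähler (cscK) metric is geodesically K-polystable. His proof rests on the coercivity of the K-energy modulo automorphisms. We give a short proof in which the K-energy does not appear. The inequality DF ≥ 0 follows from Stokes' theorem and the Chern–Lu inequality for smooth metrics on a resolution of the test configuration. The equality case follows by linearizing the same inequality at a cscK metric. The proof also shows that every test configuration with DF = 0 is a product.

## 1. Introduction

Let $X$ be a compact connected Kähler manifold of dimension $n$, and let $\alpha$ be a Kähler class. Definitions are recalled in §2.

**Theorem.** *Let $\omega\in\alpha$ be a cscK metric. Let $(\mathcal X,\mathcal A)$ be a normal, relatively Kähler test configuration for $(X,\alpha)$, and let $(\varphi_t)_{t\ge0}$ be its geodesic ray starting at $\omega$. Then $\mathrm{DF}(\mathcal X,\mathcal A)\ge0$, and the following are equivalent.*

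*(a) $\mathrm{DF}(\mathcal X,\mathcal A)=0$.*

*(b) The central fibre $\mathcal X_0$ is reduced, and there is a real holomorphic Hamiltonian vector field $W$ with $\omega_{\varphi_t}=\exp(tJW)^*\omega$ for all $t\ge 0$.*

*When they hold, $\mathcal X$ is a product: its part over $\mathbb C$ is equivariantly isomorphic to $X\times\mathbb C$ with a diagonal action.*

Without the last sentence, this is the main theorem of Sjöström Dyrefelt [SD2, Theorem 1.1]. We state the equality case as in [SD2, Theorem 1.4, (1)⇔(5)], from which Theorem 1.1 is deduced there. The definition of geodesic K-polystability in [SD2] omits the word "reduced", but (b)⇒(a) is false without it; see §6.

### Previous results

For polarized cscK manifolds, K-semistability is due to Donaldson [Do]. Stoppa [St] proved K-stability when the automorphism group is discrete, and Berman–Darvas–Lu [BDL2] proved K-polystability. Boucksom–Jonsson [BJ] have since characterized the existence of a cscK metric in the polarized case by a stronger stability condition.

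For arbitrary Kähler classes, K-semistability and the case of discrete automorphism group are due to Dervan–Ross [DeR] and Sjöström Dyrefelt [SD1]. Trusiani [Tr] recently proved the uniform Yau–Tian–Donaldson correspondence in the absence of automorphisms. With automorphisms, the known results are geodesic K-polystability [SD2] and Dervan's equivariant K-polystability ([De] and the appendix of [SD2]). That DF = 0 forces a product was left open in [SD2]. It is obtained in [SD3] under the assumption that some Kähler class on $X$ is K-polystable.

The simplest route to the theorem that I know of is that of [SD2], which follows [BDL2]. It uses:

1. convexity of the K-energy along weak geodesics [BB, CLP], extended to finite energy potentials [BDL1];
2. uniqueness of cscK metrics [BB] and regularity of finite energy minimizers [BDL2];
3. the existence/properness principle of [DaR], which turns these into coercivity;
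4. the asymptotics of the K-energy along singular test configurations [SD1, SD2];
5. a compactness argument in the $d_1$ geometry.

The route through geodesic stability [CC] also needs items 1, 2 and 4.

### What is new

The proof below uses none of items 1–5, and no regularity theory for weak geodesics. Its only substantial analytic input is the smooth solvability of the *non-degenerate* Dirichlet problem for the complex Monge–Ampère equation. The earlier proofs need that result too, since it is the first step in Chen's construction of geodesics [Ch1]. The only uniform estimate we need for these solutions comes from the maximum principle.

There are three steps.

- In §3 we bound DF from below by an integral at an arbitrary starting potential. This gives DF ≥ 0.
- In §4 we assume DF = 0 and vary the starting potential. This produces a holomorphic vector field, and the comparison principle then keeps the ray in the orbit of $\omega$.
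- In §5 a Schwarz lemma shows that (b) forces a product, and that DF = 0 in this case.

The product statement is stronger than the theorem of [SD2]. I have not found it in the literature for general Kähler classes.

Several ideas are borrowed. The approximating equation and inequalities of the type in §3 go back to Chen [Ch1, Ch2]. The truncation of the fibrewise volume form is a smooth version of one in [BB], which Chen–Li–Păun [CLP, §5] applied to ε-geodesics. Perturbing a cscK metric and inverting the Lichnerowicz operator is suggested by the uniqueness proof in [BB]. The continuity argument in §4 is modelled on Nagumo's invariance theorem for ordinary differential equations.

## 2. Definitions and standard tools

Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$, $\omega_u=\omega+dd^cu$, $\mathcal H=\{u\in C^\infty(X):\omega_u>0\}$ and $V=\int_X\omega^n$. For a volume form $\mu$ put $\mathrm{Ric}(\mu)=-dd^c\log\mu$. Let $S(u)$ be the scalar curvature of $\omega_u$, and $\bar S$ its mean value. Forms and classes are pulled back without change of notation. "Invariant" means $S^1$-invariant.

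### Test configurations

A test configuration consists of:

- a normal compact Kähler space $\mathcal X$ with a $\mathbb C^*$-action;
- an equivariant flat map $\tau:\mathcal X\to\mathbb P^1$;
- an equivariant identification $\mathcal X\setminus\mathcal X_0=X\times(\mathbb P^1\setminus\{0\})$, with trivial action on $X$;
- a $\mathbb C^*$-invariant Bott–Chern class $\mathcal A$ that restricts to $\alpha$ on this product.

It is relatively Kähler if $\mathcal A+c[\mathcal X_0]$ is Kähler for some $c$. We can then choose a smooth invariant form $\Omega\in\mathcal A$ that is Kähler near $\{|\tau|\le1\}$. Off $\mathcal X_0$ we have
$$\Omega=\omega+dd^c\gamma$$
with $\gamma$ smooth and invariant.

Let $\mathcal Y\to\mathcal X$ be an equivariant resolution by blow-ups with centres over $\tau=0$. Put
$$M=\{|\tau|\le1\}\subset\mathcal Y,\qquad Z=\mathcal Y_0-\mathcal Y_{0,\mathrm{red}}.$$
For a $(1,1)$-class $\mathcal B$ on $\mathcal Y$ put
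$$\Lambda(\mathcal B)=\frac{\bar S}{n+1}\mathcal B^{n+1}+(K_{\mathcal Y/\mathbb P^1}-Z)\cdot\mathcal B^n .$$
The Donaldson–Futaki invariant, which does not depend on $\mathcal Y$, is given by
$$V\cdot\mathrm{DF}(\mathcal X,\mathcal A)=\Lambda(\mathcal A)+\int_Z\Omega^n. \tag{1}$$
The last term is nonnegative. It vanishes exactly when $\mathcal X_0$ is reduced, because $\mathcal X$ is normal and $\Omega$ is Kähler along $\mathcal X_0$.

### Geodesics

Put $t=-\log|\tau|^2$. (This is twice the time variable of [SD2], which only rescales $W$.) An invariant function $\psi$ is viewed as a path $\psi_t$ of functions on $X$, and a dot denotes $\partial_t$.

A locally bounded $\psi$ is a *subgeodesic* if it is $\omega$-plurisubharmonic in $(x,\tau)$. It is then convex in $t$, hence continuous in $t$ for the sup norm on open intervals. It is a *geodesic* if also $(\omega+dd^c\psi)^{n+1}=0$.

The *geodesic ray* $\varphi$ in the theorem is the geodesic on $t>0$ such that $\varphi-\gamma$ is bounded and $\varphi_t\to\varphi_0=0$ uniformly as $t\to0$. It is constructed by Perron's method; see [Be, SD1]. The boundedness of $\varphi-\gamma$ is what [SD2] calls $L^\infty$-compatibility.

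### Flow lines

Let $v\in\mathcal H$. A real function $h$ is a *Killing potential* for $\omega_v$ if the $(1,0)$-field $\xi$ defined by $\iota_\xi\omega_v=\frac{i}{4\pi}\bar\partial h$ is holomorphic. Let $g_z$, $z\in\mathbb C$, be the flow of $\xi$. For imaginary $z$ it is Hamiltonian, and preserves $\omega_v$ and $h$. For real $t$, Cartan's formula gives $g_t^*\omega_v=\omega+dd^cv^h_t$, where
$$v^h_t=v+\int_0^th\circ g_r\,dr .$$
We call this path a *flow line*. With $\Gamma(x,z)=g_z(x)$, we have
$$\omega+dd^c v^h_{\operatorname{Re}z}=\Gamma^*\omega_v\quad\text{on }X\times\mathbb C. \tag{2}$$
Indeed, the two sides agree on each slice $X\times\{z\}$, and both have contraction $\frac i{4\pi}\bar\partial(h\circ\Gamma)$ with $\partial_z$. Taking $\tau=e^{-z/2}$, so that $t=\operatorname{Re}z$, we recover Mabuchi's observation that flow lines are geodesics.

### Standard results

Besides resolution of singularities and textbook analysis, we use the following.

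**(T1) The Dirichlet problem** ([GL]; [PSS, Theorem 12]). Let $(M,\Omega')$ be a compact connected Kähler manifold of dimension $n+1$ with smooth nonempty boundary. Let $\mu'$ be a smooth volume form with $0<\mu'<\Omega'^{\,n+1}$. There is a unique $\Psi\in C^\infty(M)$ vanishing on $\partial M$ such that $\Omega'+dd^c\Psi$ is Kähler and $(\Omega'+dd^c\Psi)^{n+1}=\mu'$.

**(T2) Bedford–Taylor theory** (see [Da]). Consider a subgeodesic and a geodesic on $[0,T]$, both continuous in $t$ for the sup norm. If the first lies below the second at $t=0$ and $t=T$, it does so throughout. Moreover, the Monge–Ampère energy, defined on bounded $\omega$-plurisubharmonic functions by $E(0)=0$ and
$$E(u)-E(v)=\frac1{n+1}\sum_{j=0}^n\int_X(u-v)\,\omega_u^j\wedge\omega_v^{n-j}, \tag{3}$$
is affine along geodesics.

**(T3) The Lichnerowicz operator** [Sz, Chapter 4]. If $\omega_v$ is cscK, then $Lf=-\frac d{ds}S(v+sf)|_{s=0}$ is elliptic and self-adjoint for $\omega_v^n$. Its kernel is the space of Killing potentials of $\omega_v$.

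**(T4) Polar decomposition** (see [DaR, §6]). The group $G$ generated by the flows $g_z$ of the Killing potentials of $\omega$ is the complexification of the compact connected group of Hamiltonian isometries. Each element of $G$ is the time-one map $g_1$ of such a flow, followed by an isometry.

Since $E$ is affine along geodesics, the condition on the ray in (b) says exactly that $\varphi_t=0^h_t$ for some Killing potential $h$ of $\omega$.

### Stokes' theorem

Let $\Theta$ be a smooth closed form on $\mathcal Y$ that equals $\omega+dd^c\psi$ off $\mathcal Y_0$, with $\psi$ invariant. Put $u=\psi_0$. If $w$ is smooth and invariant on $M$, and constant on $\partial M$, then $d^cw$ restricts to $-\dot w_0\,d\arg\tau/2\pi$ on $\partial M$. Hence
$$\int_Mdd^cw\wedge\Theta^n=-\int_X\dot w_0\,\omega_u^n. \tag{4}$$
On $\{|\tau|\ge1\}$ write $\Theta=\omega_u+dd^c(\psi-u)$. The same computation, with the opposite boundary orientation, gives
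$$\int_{|\tau|\ge1}\Theta^{n+1}=(n+1)\int_X\dot\psi_0\,\omega_u^n,\qquad
\int_{|\tau|\ge1}\chi\wedge\Theta^n=n\int_X\dot\psi_0\,\chi\wedge\omega_u^{n-1} \tag{5}$$
for any closed $(1,1)$-form $\chi$ on $X$.

### Two properties of the ray

Call a smooth subgeodesic $(\psi_t)_{t\ge0}$ *admissible* if $\psi-\gamma$ is bounded above.

**Lemma 1.**

*(i) $E(\varphi_t)=t\,\mathcal A^{n+1}/(n+1)$.*

*(ii) If $\psi$ is admissible and $\psi_0\le\varphi_a+c$, with $a\geq 0$ and $c\in\mathbb R$, then $\psi_0+t\dot\psi_0\le\varphi_{a+t}+c$ for all $t\ge0$.*

*Proof.* (i) Apply (5) to $\Omega$, with the unit circle replaced by $|\tau|^2=e^{-t}$. It shows that $\frac d{dt}E(\gamma_t)=\int_X\dot\gamma_t\,\omega_{\gamma_t}^n$ tends to $\mathcal A^{n+1}/(n+1)$. The function $E(\varphi_t)$ is linear, and $E(\varphi_t)-E(\gamma_t)$ is bounded by (3).

(ii) For $\lambda\in\mathbb C^*$ we have $\lambda^*\Omega-\Omega=dd^cf$ with $f$ smooth and invariant on $\mathcal X$. The function $\lambda^*\gamma-\gamma-f$ is invariant and pluriharmonic on $X\times(\mathbb P^1\setminus\{0\})$, hence constant. Thus $\gamma_{a+t}-\gamma_t$ is bounded.

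It follows that $\psi_t\le\varphi_{a+t}+c+C$ for all $t$. By (T2), $\psi_t-Ct/T\le\varphi_{a+t}+c$ on $[0,T]$. Let $T\to\infty$ and use the convexity of $\psi_t$ in $t$. ∎

## 3. The inequality

In this section $\omega$ need not be cscK.

**Proposition 2.** *For every $u\in\mathcal H$ and $r>0$ there is an admissible subgeodesic $\psi$ with $\psi_0=u$ and*
$$\Big|\int_X\dot\psi_0\,\omega_u^n-\frac{\mathcal A^{n+1}}{n+1}\Big|\le r,\qquad
\int_X\dot\psi_0\,(\bar S-S(u))\,\omega_u^n\le\Lambda(\mathcal A)+r .$$

*Proof.* **Step 1: a formula for $\Lambda$.** Put $\beta=dd^c|\tau|^2$. Choose an invariant volume form $\mu$ on $M$, equal to $\beta\wedge\omega_u^n$ near $\partial M$. Let $s_Z$ be the canonical section of $\mathcal O(Z)$. Choose an invariant metric on $\mathcal O(Z)$ with $|s_Z|=1$ near $\partial M$. The form
$$\kappa=-\mathrm{Ric}(\mu)+dd^c\log|s_Z|^2\qquad\text{on }M\setminus\mathcal Y_0$$
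extends smoothly to $M$. Continued by $-\mathrm{Ric}(\omega_u^n)$ on $\{|\tau|\ge1\}$, it is the curvature of a metric on $K_{\mathcal Y/\mathbb P^1}-Z$. So for any $\Theta$ as in (5) with $\psi_0=u$,
$$\Lambda([\Theta])=\int_X\dot\psi_0\,(\bar S-S(u))\,\omega_u^n+\frac{\bar S}{n+1}\int_M\Theta^{n+1}+\int_M\kappa\wedge\Theta^n. \tag{6}$$

We shall also use the function
$$q=\frac{\beta\wedge\Theta^n}{|s_Z|^2\,\mu}.$$
It is smooth on $M$, because $d\tau$ is divisible by a local equation of $Z$. Near $\partial M$ it equals $\omega_{\psi_t}^n/\omega_u^n$. Therefore
$$q_0=1,\qquad\int_X\dot q_0\,\omega_u^n=0. \tag{7}$$

**Step 2: the choice of $\Theta$.** Since $\mathcal Y\to\mathcal X$ is a composite of blow-ups, there are an effective divisor $D$ supported in $\mathcal Y_0$ and an invariant metric on $\mathcal O(D)$ with the following property. For small $\eta>0$, put $\gamma^\eta=\gamma+\eta\log|s_D|^2$. Then $\omega+dd^c\gamma^\eta$ extends smoothly to $\mathcal Y$ and is Kähler on $M$. Its class is $\mathcal A_\eta=\mathcal A-\eta[D]$. Fix $\eta$ so small that $\Lambda(\mathcal A_\eta)$ and $\mathcal A_\eta^{n+1}$ are within $r/2$ of $\Lambda(\mathcal A)$ and $\mathcal A^{n+1}$.

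Next we adjust the boundary value. On $\{\frac12\le|\tau|\le1\}$ let $\gamma'$ be a regularized maximum of
$$\gamma^\eta-C_1\qquad\text{and}\qquad u+C_2(|\tau|^2-1).$$
Choose $C_1$, and then $C_2$, so large that $\gamma'$ equals the second function near $|\tau|=1$ and the first near $|\tau|=\frac12$. Put $\gamma'=\gamma^\eta-C_1$ on $\{|\tau|\le\frac12\}$. Then $\Omega'=\omega+dd^c\gamma'$ is Kähler on $M$, and $\gamma'_0=u$.

For small $\varepsilon>0$, (T1) gives a Kähler form $\Theta=\Omega'+dd^c\Psi$ on $M$ with
$$\Theta^{n+1}=(n+1)\,\varepsilon\mu,\qquad\Psi|_{\partial M}=0 .$$
By uniqueness $\Psi$ is invariant. Thus $\psi=\gamma'+\Psi$ is an admissible subgeodesic starting at $u$. Extend $\psi$ smoothly and invariantly over $\{|\tau|\ge1\}$. Then $\Theta$ extends to $\mathcal Y$ and represents $\mathcal A_\eta$.

From now on, constants do not depend on $\varepsilon$, or on the parameter $\delta$ below. Let $H$ solve $\mathrm{tr}_{\Omega'}dd^cH=-(n+1)$ with $H|_{\partial M}=0$. The maximum principle gives $\Psi\le H$, with equality on $\partial M$. Hence
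$$\Psi\le C,\qquad\dot\Psi_0\le C. \tag{8}$$
Since $\int_M\Theta^{n+1}=O(\varepsilon)$, the proposition follows from (5) and (6) once we show that
$$\int_M\kappa\wedge\Theta^n\ge-C\sqrt\varepsilon. \tag{9}$$

**Step 3: proof of (9).** Fix $k>0$ with $k\Omega'\ge\mathrm{Ric}(\mu)$ and $k\Omega'\ge-\kappa$. We work off $\mathcal Y_0$. Write $\mathrm{tr}$ for the trace with respect to $\Theta$, and $\mathrm{tr}'$ for the trace of the restriction to the fibres of $\tau$.

The Ricci form of $\Theta$ is $\mathrm{Ric}(\mu)$. Bochner's formula for the holomorphic form $d\tau$, together with Cauchy–Schwarz, gives the Chern–Lu inequality [Lu]: the Laplacian of $\log|d\tau|^2_\Theta$ is at least the Ricci curvature in the direction normal to the fibres. That is,
$$\mathrm{tr}\,dd^c\log|d\tau|_\Theta^2\ \ge\ \mathrm{tr}\,\mathrm{Ric}(\mu)-\mathrm{tr}'\,\mathrm{Ric}(\mu).$$
By the Monge–Ampère equation, $q$ is a constant multiple of $|d\tau|^2_\Theta/|s_Z|^2$. Hence
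$$\mathrm{tr}(\kappa+dd^c\log q)\ge-\mathrm{tr}'\,\mathrm{Ric}(\mu)\ge-k\,\mathrm{tr}'\,\Omega'.$$
We also have
$$\mathrm{tr}(\kappa-k\,dd^c\Psi)=\mathrm{tr}(\kappa+k\Omega')-k(n+1)\ge-k(n+1).$$

We combine these two bounds. For $0<\delta<1$ define smooth functions on $M$ by
$$w=\log(q+\delta e^{-k\Psi}),\qquad\theta=\frac q{q+\delta e^{-k\Psi}}\in[0,1].$$
The convexity of $(a,b)\mapsto\log(e^a+e^b)$ gives $dd^cw\ge\theta\,dd^c\log q-(1-\theta)k\,dd^c\Psi$. By (8), $\theta\le Cq/\delta$. Therefore
$$\mathrm{tr}(\kappa+dd^cw)\ge-\frac C\delta\,q\,\mathrm{tr}'\,\Omega'-C .$$
Multiply by $\Theta^{n+1}/(n+1)=\varepsilon\mu$ and use the definition of $q$:
$$(\kappa+dd^cw)\wedge\Theta^n\ge-\frac{C\varepsilon}\delta\,\frac{\beta\wedge\Omega'\wedge\Theta^{n-1}}{|s_Z|^2}-C\varepsilon\mu .$$

The integral of $\Omega'\wedge\Theta^{n-1}$ over each fibre is $V$. If $N$ is the largest multiplicity in $\mathcal Y_0$, then $|s_Z|^{-2}\le C|\tau|^{-2+2/N}$, which is integrable on the disc. Hence
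$$\int_M(\kappa+dd^cw)\wedge\Theta^n\ge-C\varepsilon/\delta .$$
Finally, $w$ is constant on $\partial M$. So (4), (7) and (8) give
$$\int_Mdd^cw\wedge\Theta^n=\frac1{1+\delta}\int_X(k\delta\,\dot\Psi_0-\dot q_0)\,\omega_u^n\le C\delta .$$
Subtracting, and taking $\delta=\sqrt\varepsilon$, proves (9). ∎

Now let $\omega$ be cscK. Taking $u=0$ and letting $r\to0$ gives $\Lambda(\mathcal A)\ge0$. By (1), **DF ≥ 0, and DF = 0 implies that $\mathcal X_0$ is reduced and $\Lambda(\mathcal A)=0$.**

## 4. The equality case: (a) implies (b)

Assume $\Lambda(\mathcal A)=0$. Adding $c[\mathcal X_0]$ to $\mathcal A$ does not change $\Lambda(\mathcal A)$. It adds $ct$ to $\varphi_t$, and $(n+1)cV$ to $\mathcal A^{n+1}$. So we may assume $\mathcal A^{n+1}=0$. By Lemma 1(i), $E(\varphi_t)=0$ for all $t$.

**Lemma 3.** *Let $\omega_v$ be cscK, and suppose $v\le\varphi_a+c$. Then $\omega_v$ has a Killing potential $h$ with $\int_Xh\,\omega_v^n=0$ and*
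$$v+th\le\varphi_{a+t}+c\qquad\text{for all }t\ge0 .$$

*Proof.* For $t>0$ put $b_t=(\varphi_{a+t}+c-v)/t$. This is a bounded upper semicontinuous function on $X$. Let $\mathcal C$ be the set of signed measures $\nu$ on $X$ such that
$$\nu(X)=0,\qquad\nu\le b_t\,\omega_v^n\quad\text{for all }t>0 .$$
An upper bound and a fixed total mass control the total variation. So $\mathcal C$ is convex and weak-∗ compact. Let $L$ be the operator of (T3).

*Claim. For every $f\in C^\infty(X)$ there is $\nu\in\mathcal C$ with $\int_XLf\,d\nu\le0$.*

For small $s>0$, apply Proposition 2 with $u=v+sf$ and $r=s^2$. Put $\nu_s=\dot\psi_0\,\omega_u^n$. Since $u\le\varphi_a+c+s\|f\|_\infty$, Lemma 1(ii) gives
$$\dot\psi_0\le b_t+2s\|f\|_\infty/t\qquad\text{for all }t>0 .$$
Also $|\nu_s(X)|\le s^2$. So the $\nu_s$ have bounded total variation, and along a sequence $s\to0$ they converge to some $\nu\in\mathcal C$. Because $\omega_v$ is cscK, $\bar S-S(u)=sLf+O(s^2)$ uniformly on $X$. The second inequality of Proposition 2 therefore reads
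$$s\int_XLf\,d\nu_s\le O(s^2).$$
Dividing by $s$ and passing to the limit proves the claim.

Suppose that $\mathcal C$ does not meet the finite-dimensional space $\{h\,\omega_v^n:h\in\ker L\}$. Apply the Hahn–Banach theorem in the space of distributions with its weak topology. It gives a smooth function $f'$, orthogonal to $\ker L$, with $\int_X f'\,d\nu>0$ for all $\nu\in\mathcal C$. By the Fredholm alternative, $f'=Lf$ for some smooth $f$. This contradicts the claim.

So $h\,\omega_v^n\in\mathcal C$ for some $h\in\ker L$. The inequality $h\le b_t$ holds almost everywhere, hence everywhere by upper semicontinuity. ∎

Consider the orbit
$$\mathcal O=\{v\in\mathcal H:\ E(v)=0,\ \omega_v=g^*\omega\text{ for some }g\in G\}.$$
It consists of cscK potentials and has three elementary properties.

* **(O1)** If $v\in\mathcal O$ and $h$ is a Killing potential of $\omega_v$ with mean zero, then $v_t^h\in\mathcal O$. Indeed, the flow of $h$ is $G$-conjugate to the flow of a Killing potential of $\omega$, and $\frac d{dt}E(v^h_t)=\int_Xg_t^*(h\,\omega_v^n)=0$.
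* **(O2)** Every element of $\mathcal O$ equals $0^h_1$ for a Killing potential $h$ of $\omega$ with mean zero. This is (T4).
* **(O3)** A sequence in $\mathcal O$ that is uniformly bounded above has a subsequence converging smoothly in $\mathcal O$. Indeed, $h\le0_1^h$ by convexity in $t$. In a finite-dimensional space of functions with mean zero, an upper bound controls the norm.

Fix $T>0$ and $\varepsilon>0$, and put
$$I=\{a\in[0,T]:\ v\le\varphi_a+\varepsilon a\text{ for some }v\in\mathcal O\}.$$
This set contains $0$, and it is closed by (O3). Let $a=\max I$, with a corresponding $v$. Let $h$ be given by Lemma 3 with $c=\varepsilon a$. For small $t>0$,
$$v^h_t=v+th+O(t^2)\le\varphi_{a+t}+\varepsilon(a+t).$$
By (O1), this contradicts the maximality of $a$ unless $a=T$. So $T\in I$.

Letting $\varepsilon\to0$ and using (O3) again, we find $v\in\mathcal O$ with $v\le\varphi_T$. By (3),
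$$0=E(\varphi_T)-E(v)\ge\frac1{n+1}\int_X(\varphi_T-v)\,\omega_v^n .$$
So $\varphi_T=v$ almost everywhere. Both functions are $\omega$-plurisubharmonic, so they agree everywhere.

By (O2), after rescaling $h$, we have $\varphi_T=0^h_T$ for a Killing potential $h$ of $\omega$. The geodesics $\varphi_t$ and $0_t^h$ agree at $t=0$ and $t=T$. By (T2) they agree on $[0,T]$. In particular $h=\dot\varphi_0$ does not depend on $T$, and $\varphi_t=0^h_t$ for all $t\ge0$. This proves (b). ∎

## 5. The converse and the product statement

We need a Schwarz lemma of a classical kind, going back to Ahlfors and Sibony. Let $\mathbb D$ be the unit disc.

**Lemma 4.** *Let $f:\mathbb D\to\{|\tau|\le1\}\subset\mathcal X$ be holomorphic, with $f^*\Omega=dd^cb$ and $|b|\le B$. Then $|f'(0)|_\Omega\le C$, where $C$ depends only on $B$ and $(\mathcal X,\Omega)$.*

*Proof.* Cover $\{|\tau|\le1\}$ by finitely many local embeddings in which $\Omega$ is the restriction of a Kähler form of bounded curvature. Curvature decreases on holomorphic curves, so
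$$dd^c\log|f'|_\Omega^2\ge-A\,f^*\Omega$$
for a fixed $A>0$. Hence $|f'|_\Omega^2e^{Ab}$ is subharmonic. Take a cutoff function $\chi\ge0$ on $\mathbb D$ that equals $1$ on $\frac12\mathbb D$. The mean value inequality gives
$$|f'(0)|^2_\Omega\le Ce^{2AB}\int\chi\,dd^cb=Ce^{2AB}\int b\,dd^c\chi\le C'Be^{2AB}.\qquad∎$$

Assume (b), so that $\varphi_t=0^h_t$, with flow $g_z$. Define a holomorphic map
$$F:X\times\mathbb C\to\mathcal X\setminus\mathcal X_0,\qquad F(x,z)=(g_{-z}(x),\,e^{-z/2}).$$
Each $F_z=F(\cdot,z)$ is an isomorphism from $X$ onto a fibre. By (2), on $\{\operatorname{Re}z>0\}$ we have
$$F^*\Omega=\omega+dd^cb,\qquad\text{where } b=(\gamma-\varphi)\circ F\text{ is bounded}. \tag{10}$$
Apply Lemma 4 to coordinate discs in $X$, and to the disc with centre $z$ and radius $\operatorname{Re}z$. This gives
$$|\partial_xF|_\Omega\le C,\qquad|\partial_zF|_\Omega\le C/\operatorname{Re}z. \tag{11}$$

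**Step 1: the flow is periodic.** By (11) and Arzelà–Ascoli, some sequence $F_{t_j}$ with $t_j\to\infty$ converges uniformly to a holomorphic map $F_\infty:X\to\mathcal X_0$. This map is surjective, because the flat map $\tau$ is open.

Put $g=g_{-4\pi i}$. Then $F_{t+4\pi i}=F_t\circ g$. The second bound in (11) therefore gives $F_\infty\circ g=F_\infty$.

Since $\mathcal X$ is normal and $\mathcal X_0$ is reduced, $\tau$ is a submersion of manifolds at the general point of $\mathcal X_0$. Let $U$ be the set of $x\in X$ such that $F_\infty(x)$ is such a point and $F_\infty$ is a local biholomorphism at $x$. The set $U$ is open and $g$-invariant. It is nonempty by Sard's theorem.

Let $x\in U$ and $p=F_\infty(x)=F_\infty(gx)$. Near $p$, identify $\mathcal X$ with the product of an open subset of $\mathcal X_0$ and a disc in $\tau$. For large $j$, the map $F_{t_j}$ takes the value $(p,e^{-t_j/2})$ at a point close to $x$, and also at a point close to $gx$. As $F_{t_j}$ is injective, $gx=x$. Thus $g$ is the identity on $U$, hence on $X$.

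The flow is therefore a $\mathbb C^*$-action with parameter $e^{-z/2}$. The map $F$ descends to an isomorphism $\bar F:X\times\mathbb C^*\to\tau^{-1}(\mathbb C^*)$, which is equivariant for the diagonal action on the source.

**Step 2: $\bar F$ extends to an isomorphism over $\mathbb C$.** Fix $x$. By (10), $b(x,\cdot)$ is a bounded subharmonic function on the punctured disc. So the curve $\bar F(x,\cdot)$ has finite area near $0$. A holomorphic map of finite area from a punctured disc to a compact complex space extends across the puncture; this is Bishop's extension theorem [Bi] applied to its graph.

By the first bound in (11), the resulting extension of $\bar F$ to $X\times\mathbb C$ is continuous. It is therefore holomorphic.

The restriction of $\bar F^*\Omega$ to $X\times\{0\}$ lies in the Kähler class $\alpha$, as it does on the other slices. So $\bar F$ contracts no subvariety of positive dimension. Thus $\bar F:X\times\mathbb C\to\tau^{-1}(\mathbb C)$ is finite and bimeromorphic. Its target is normal, so it is an isomorphism. Hence $\mathcal X$ is a product.

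**Step 3: DF = 0.** We may now take $\mathcal Y=\mathcal X$ and $Z=0$. By (10), the bounded function $\gamma-\varphi$ is locally the sum of a smooth function and a bounded pluriharmonic function off $\mathcal X_0$. So it extends smoothly across $\mathcal X_0$. Extend $\varphi$ smoothly and invariantly over $\{|\tau|\geq1\}$. Then $\Theta=\omega+dd^c\varphi$ represents $\mathcal A$, and (6) applies with $u=0$.

Over the unit disc we have $\bar F^*\Theta=\omega$. Consequently $q>0$ on $M$, and
$$\bar F^*(\kappa+dd^c\log q)=-\mathrm{Ric}(\beta\wedge\omega^n)=-\mathrm{Ric}(\omega^n).$$
These forms come from the $n$-dimensional manifold $X$. So $\Theta^{n+1}=0$ and $(\kappa+dd^c\log q)\wedge\Theta^n=0$ on $M$. By (4) and (7), $\int_Mdd^c\log q\wedge\Theta^n=0$. Hence (1) and (6) give
$$V\cdot\mathrm{DF}(\mathcal X,\mathcal A)=\int_Xh\,(\bar S-S(0))\,\omega^n=0 .$$
This completes the proof of the theorem. ∎

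## 6. Reducedness cannot be dropped from (b)

Let $X=\mathbb P^1$ with $\omega=2\,dd^c\log(1+|y|^2)$. Consider the familiar degeneration of a conic to a double line,
$$\{x_1^2=\tau x_0x_2\}\subset\mathbb P^2\times\mathbb C .$$
Polarize it by $\mathcal O(1)$, trivialize it over $\mathbb C^*$ by $y\mapsto[\tau:\tau y:y^2]$, and compactify it trivially at $\infty$. The total space has only two ordinary double points, so it is normal.

For $|\tau|\le1$,
$$\gamma=\log\frac{|\tau|^2+|\tau y|^2+|y|^4}{(1+|y|^2)^2}+O(1)=2\log\frac{e^{-t/2}+|y|^2}{1+|y|^2}+O(1).$$
The logarithmic term on the right is the flow line of $y\mapsto e^{t/4}y$, so it is the geodesic ray of this test configuration. Yet the central fibre is not reduced, so DF > 0 by §3.
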